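\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\xba}{\overline}

\begin{document}

\begin{center}
{\bf Measuring the CKM Phase $\gamma$ in $B\to DK$\\
from CP Asymmetries Alone, without Charm Input}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:}
It is shown that the CKM angle $\gamma$ can be found from the direct CP asymmetries of decays of the type $B\to DK$ without knowing any branching ratio, strong phase, coherence factor or efficiency. For four independent $B$ decay channels, the $B^+$ rates follow from the $B^-$ rates through a matrix which does not depend on how the $D$ decays and has eigenvalues $1,1,e^{\pm2i\gamma}$. With nine $D$ decay modes, exclusive or inclusive, the asymmetries generically give $\tan^2\gamma$ through one system of linear equations, while seven modes are too few. If relative rates are also available, four modes give $\cos^2\gamma$ as a trace. Unknown production and detection asymmetries can be eliminated using further modes or channels. We also obtain the effect of $D\xba D$ mixing on the trace to all orders. It vanishes if the mixing conserves CP. Otherwise it is of second order in the mixing and independent of all $B$ and $D$ decay amplitudes.
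\end{quote}

\section{Introduction}

The angle $\gamma$ of the unitarity triangle is now known from tree level decays to a few degrees, the latest LHCb combination being $(63.2^{+2.3}_{-2.2})^\circ$~\cite{lhcb}. Since the theoretical error is negligible~\cite{brod}, further progress depends on statistics and on the auxiliary information which the analyses use. This includes flavor tagged $D$ decay rates, strong phases from charm threshold, the $D\xba D$ mixing parameters, relative efficiencies and instrumental charge asymmetries. It is therefore worth knowing how much of this information is really needed.

Atwood, Dunietz and Soni (ADS)~\cite{ads} showed that the strong phases and the suppressed $B$ branching ratio can be eliminated by combining several $D$ decay modes. Here we show that by combining several $B$ decay channels as well, one can dispense with all charm input and even with the CP averaged rates. The reason is that $\gamma$ can be read from the eigenvalues of a matrix, and all the hadronic unknowns enter that matrix through a change of basis.

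In Section~2 we recall what the existing methods require, and in Section~3 we construct this matrix. Section~4 contains the extraction of $\gamma$ under three different assumptions about the detector. The central result, which uses asymmetries only, is eq.~(\ref{main}). Section~5 considers the statistical error, Section~6 treats multibody decays, and Section~7 gives our conclusions. Mixing is neglected until the appendix.

We assume throughout that the $D$ decay amplitudes conserve CP. Some assumption of this kind is unavoidable~\cite{martone}. It is very accurate for $K^\mp n\pi$ final states. For singly Cabibbo suppressed modes and modes with a $K_S$ there are small corrections~\cite{martone,savastio} which we do not treat. Our results are analytic. They concern the information required to fix $\gamma$, and we do not claim a smaller statistical error than that of current analyses.

\section{Inputs to the Existing Methods}

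The method of Gronau, London and Wyler~\cite{glw} needs the branching ratios for both $B^-\to K^-D^0$ and $B^-\to K^-\xba D^0$. The ADS method removes the second of these, but it still needs the first, together with the $D^0$ and $\xba D^0$ branching ratios to each final state. Two exclusive modes then give $\gamma$ with up to a 16-fold ambiguity, and three reduce this to fourfold. An inclusive mode brings an unknown coherence factor, so that with one $B$ channel further input is needed, for instance from charm threshold~\cite{as}.

For self-conjugate states such as $K_S\pi^+\pi^-$, the phase parameters can be fitted from $B$ data if the flavor tagged rates are known~\cite{ggsz}. Backus et al.~\cite{backus} obtained a closed expression for $\cot^2\gamma$ in this setting, in which the tagged distributions are subtracted from the $B$ distributions. LHCb instead fits the tagged fractions using $B\to D\pi$, and takes the phases from threshold data~\cite{lhcbggsz}. The most recent refinements~\cite{recent} reduce the statistical error and continue to use charm data.

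The closest work to ours combines several $B$ channels with several $D$ modes~\cite{untagged,double}. In particular, Gershon and Poluektov~\cite{double} showed, by counting and by simulation, that the phase parameters of both the $B$ and the $D$ decay can be fitted in a double Dalitz analysis. Our rate formula is the same as theirs. Such fits, however, use relative rates, and counting does not show that a solution is unique. We are not aware of an earlier determination of $\gamma$ from asymmetries with no charm input, or of the trace formula below.

Two of our tools come from other fields. That eigenvalues are insensitive to unknown state preparation and measurement is the basis of gate set and spectral tomography~\cite{gst}. Linear equations for the principal minors of a $4\times4$ matrix occur in computer vision, in reconstruction from one-dimensional projections~\cite{vision}.

\section{Rates for General $B$ and $D$ Final States}

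By a {\it channel} $k$ we mean any set of states $X$ in $B^-\to DX$, or in a self-tagging $\xba B^0$ decay. Examples are $K^-$, $K^{*-}$ and a region of $K^-\pi^+\pi^-$ phase space. Pionic channels may be included if the $O(\lambda^4)$ difference in their weak phase is neglected. By a {\it mode} $f$ we mean any set of $D$ decay products $Y$. The amplitudes for $B^-\to X[Y]$ and for its CP conjugate are
\begin{equation}
A_c(X)\,C(Y)+e^{\mp i\gamma}A_u(X)\,\xba C(Y).
\end{equation}
Here $A_c$ and $A_u$ describe the $b\to c$ and $b\to u$ transitions, and $C$ and $\xba C$ the decays of $D^0$ and $\xba D^0$. Summing over the states in the channel and in the mode, let us define
\begin{align}
a_k&=\textstyle\sum|A_c|^2,& b_k&=\textstyle\sum|A_u|^2,& w_k&=\textstyle\sum A_c^*A_u,\nonumber\\
c_f&=\textstyle\sum|C|^2,& \xba c_f&=\textstyle\sum|\xba C|^2,& v_f&=\textstyle\sum C^*\xba C.
\end{align}
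We take $a,b,c,\xba c>0$. The only other restrictions are $|w|^2\le ab$ and $|v|^2\le c\xba c$, with equality for exclusive states. The $B^-$ rate and its conjugate are
\begin{align}
d_{kf}&=a_kc_f+b_k\xba c_f+2\re(e^{-i\gamma}w_kv_f),\nonumber\\
\xba d_{kf}&=a_kc_f+b_k\xba c_f+2\re(e^{+i\gamma}w_kv_f),
\label{rates}
\end{align}
which we assume to be nonzero. They are unchanged by $(\gamma,w,v)\to(-\gamma,w^*,v^*)$ and by $(\gamma,w)\to(\gamma+\pi,-w)$. Thus $\cos^2\gamma$ is the most that can be learned about $\gamma$ from these data.

We write the expected signal yields as
\begin{equation}
N_{kf}=\epsilon_{kf}\,d_{kf},\qquad
\xba N_{kf}=\epsilon_{kf}\,g_kh_f\,\xba d_{kf}.
\end{equation}
The positive factor $\epsilon_{kf}$ contains luminosity and efficiency. The positive factors $g_k$ and $h_f$ describe instrumental charge asymmetries on the $B$ side and the $D$ side. The efficiency may also vary within a channel or mode. We assume that this variation is CP symmetric and is the product of a weight for $X$, the same for all modes, and a weight for $Y$, the same for all channels. It is then absorbed in the sums above.

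Let $P$ be the real matrix with rows $P_k=(a_k,b_k,2\re w_k,-2\im w_k)$, and let $E$ have columns $E_f=(c_f,\xba c_f,\re v_f,\im v_f)^T$. Let $\Lambda$ leave the first two coordinates fixed and rotate the last two by $\gamma$. Then eq.~(\ref{rates}) reads
\begin{equation}
d=P\Lambda^{-1}E,\qquad \xba d=P\Lambda E.
\label{matrix}
\end{equation}
For four channels with $\det P\ne0$ it follows that
\begin{equation}
\xba d=T\,d,\qquad T=P\Lambda^2P^{-1}.
\label{T}
\end{equation}
The same $T$ applies to every mode. It is diagonalizable with eigenvalues $1,1,e^{\pm2i\gamma}$, so that
\begin{equation}
\tr T=4\cos^2\gamma,\qquad \det T=1,\qquad \operatorname{rank}(T-1)\le2.
\label{inv}
\end{equation}

Below, ``generic'' means for all $(P,E,\gamma)$ outside a set of measure zero. We will repeatedly use the fact that a real analytic function on a connected domain either vanishes identically or is generically nonzero.

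\section{Methods for Determining $\gamma$}

We consider three situations. In none of them is any element of $P$ or $E$ known.

\bigskip

{\it {\bf Case 1:} The unknown efficiency $\epsilon_{kf}$ is a channel factor times a mode factor, and $g_k=h_f=1$. If the table $N$ has rank four, then on any four channels and four modes for which it is invertible,}
\begin{equation}
\cos^2\gamma=\tfrac14\tr\left(\xba N N^{-1}\right).
\label{trace}
\end{equation}
{\it Conversely, suppose that $N$ has smaller rank, that $\sin2\gamma\ne0$, that $|w_k|^2<a_kb_k$ and $|v_f|^2<c_f\xba c_f$ throughout, and that neither $b_k/a_k$ nor $\xba c_f/c_f$ is constant. Then every $\gamma'$ close to $\gamma$ reproduces both tables exactly.}

\bigskip

The efficiency is absorbed in $P$ and $E$. If a $4\times4$ block of $N$ is invertible, so is the corresponding block of $P$, and eq.~(\ref{trace}) follows from eqs.~(\ref{T}) and (\ref{inv}). This holds for every parameter set which reproduces the data, so there are no spurious solutions. The other two relations in eq.~(\ref{inv}) test the assumptions.

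For the converse, $P$ or $E$ must have rank below four. Since eq.~(\ref{rates}) treats them symmetrically, we may suppose that $Ps=0$ for some $s\ne0$. Denote the last two components by $\perp$. We have $s_\perp\ne0$ because $b_k/a_k$ is not constant. As $\sin2\gamma\ne0$, the vectors $s_\perp$ and $\Lambda_\perp^{-2}s_\perp$ are independent. There is therefore a row vector $\xi=(0,0,\xi_\perp)$ with
\begin{equation}
\xi_\perp s_\perp=2\cos2\gamma'-2\cos2\gamma,\qquad
\xi_\perp\Lambda_\perp^{-2}s_\perp=0.
\end{equation}
The matrix $\Lambda^2+s\xi$ fixes the first two basis vectors, and its $\perp$ block has trace $2\cos2\gamma'$ and determinant~1. Its complex eigenvalues $e^{\pm2i\gamma'}$ are simple, so it equals $V\Lambda'^2V^{-1}$ with a real $V$ which tends to 1 as $\gamma'\to\gamma$. Now put
\begin{equation}
P'=PV,\qquad E'=\Lambda'V^{-1}\Lambda^{-1}E.
\end{equation}
Then $P'\Lambda'^{-1}E'=d$ and $P'\Lambda'E'=P(\Lambda^2+s\xi)\Lambda^{-1}E=\xba d$. The strict inequalities survive for $\gamma'$ near $\gamma$, so the new parameters are physical.

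Four channels and four modes are thus the minimum for general inclusive states. We now give up the rates altogether and keep only the asymmetries
\begin{equation}
\alpha_{kf}=\frac{N_{kf}-\xba N_{kf}}{N_{kf}+\xba N_{kf}}.
\end{equation}

\bigskip

{\it {\bf Case 2:} The efficiencies $\epsilon_{kf}$ are unknown and completely arbitrary, and $g_k=h_f=1$. For four channels and nine modes with nonzero asymmetries, consider the ten linear equations}
\begin{equation}
\sum_{k}\frac{\kappa_k}{\alpha_{kf}}-\sum_{k<l}\frac{\kappa_{kl}}{\alpha_{kf}\alpha_{lf}}=1\quad(f=1,\dots,9),
\qquad \sum_k\kappa_k=0,
\label{system}
\end{equation}
{\it for the ten unknowns $\kappa_k$ and $\kappa_{kl}$. Whenever this system is nonsingular,}
\begin{equation}
\boxed{\ \tan^2\gamma=\sum_{k<l}\kappa_{kl}\ }
\label{main}
\end{equation}
{\it The system is generically nonsingular. With four channels and seven or fewer modes, the asymmetries generically do not determine $\gamma$.}

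\bigskip

First suppose that $\det P\ne0$ and $\cos\gamma\ne0$. From eq.~(\ref{T}),
\begin{equation}
d-\xba d=K(d+\xba d),\qquad K=(1-T)(1+T)^{-1},
\end{equation}
and $K$ is diagonalizable with eigenvalues $0,0,\pm i\tan\gamma$. On the other hand, $d_{kf}-\xba d_{kf}=\alpha_{kf}(d_{kf}+\xba d_{kf})$, whatever the efficiencies. Column $f$ of $d+\xba d$ is therefore a null vector of $K-\diag(\alpha_{1f},\dots,\alpha_{4f})$, and so
\begin{equation}
\det\left[K-\diag(\alpha_{1f},\dots,\alpha_{4f})\right]=0.
\label{detK}
\end{equation}
All reference to the $D$ decay amplitudes has now disappeared. Expand the determinant in principal minors of $K$, of which those of order three and four vanish. Dividing by $\prod_k\alpha_{kf}$ gives eq.~(\ref{system}) with
\begin{equation}
\kappa_k=K_{kk},\qquad \kappa_{kl}=K_{kk}K_{ll}-K_{kl}K_{lk}.
\end{equation}
The sums of these minors are the first two symmetric functions of the eigenvalues, namely $0$ and $\tan^2\gamma$. This proves eq.~(\ref{main}).

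The conditions on $P$ and $\gamma$ can be dropped. Replace the 1 in eq.~(\ref{system}) by $\kappa_0$, and write eq.~(\ref{main}) as $\kappa_0\sin^2\gamma=\cos^2\gamma\sum\kappa_{kl}$. Any parameter set is a limit of sets obeying the conditions. Normalizing the eleven $\kappa$'s to unit length and passing to a convergent subsequence, we get a nonzero solution of all these homogeneous relations. If eq.~(\ref{system}) is nonsingular then $\kappa_0\ne0$, and eq.~(\ref{main}) follows. The only condition is thus one which can be checked on the data.

To see that it is generically met, it is convenient to use $\rho_k=\xba d_k/d_k=(1-\alpha_k)/(1+\alpha_k)$. Every mode satisfies
\begin{equation}
F(\rho)\equiv\det\left[T-\diag(\rho_1,\dots,\rho_4)\right]=0.
\label{F}
\end{equation}
Let us call a polynomial {\it multi-affine} if it has degree at most one in each variable. We need the following property.

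\medskip

{\it {\bf (U)} Suppose that $\det P\ne0$ and $T_{kl}\ne0$ for all $k\ne l$. A multi-affine polynomial $R(\rho)$ which vanishes on an open set of modes is a constant multiple of $F$.}

\medskip

First, $F$ is irreducible. In a factorization the two factors would depend on disjoint sets of variables. Taking $k$ from one set and $l$ from the other and comparing coefficients, the $kl$ principal minor of $T$ would equal $T_{kk}T_{ll}$. This contradicts $T_{kl}T_{lk}\ne0$.

Next, $R(\rho)\prod_kd_k$ is a quartic form in $E_f$ which vanishes on an open set, and hence identically. Thus $R$ vanishes at $\rho_k=(Tx)_k/x_k$ for every complex vector $x$ with no zero entry. Such points are dense in the hypersurface $F=0$. Indeed $\partial_kF$ is nonzero and independent of $\rho_k$, so it is not divisible by $F$, and all four derivatives are nonzero on a dense subset. There the adjugate of $T-\diag\rho$ has the form $xy^T$, with $x$ a null vector and $x_ky_k=-\partial_kF\ne0$. It follows that $F$ divides $R$, and comparing degrees proves (U).

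The hypotheses of (U) are generic. By Cramer's rule, $T_{kl}\det P$ is the determinant of $P$ with row $l$ replaced by $P_k\Lambda^2$. The rows $P_k$ and $P_k\Lambda^2$ are independent when $w_k\sin\gamma\ne0$, and the other two rows can be chosen to complete a basis.

Multiplication by $\prod_k(1+\rho_k)$ maps multi-affine polynomials in $\alpha$ one to one onto those in $\rho$. By (U), the only multi-affine relation among the asymmetries is therefore eq.~(\ref{detK}), which contains the term $\alpha_1\alpha_2\alpha_3\alpha_4$. The polynomials corresponding to $\kappa_0=0$ and $\sum\kappa_k=0$ form a nine-dimensional space and lack this term. Hence no nonzero member of this space vanishes on all modes. We can then choose nine modes in turn, each lowering by one the dimension of the subspace which vanishes on those already chosen. For these modes eq.~(\ref{system}) is nonsingular, and so it is nonsingular generically.

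Finally, consider seven modes. As $P$ and $\gamma$ vary, $K$ covers an open part of the 11-dimensional manifold of traceless matrices of rank two. The $\kappa$'s fix $K_{kk}$ and $K_{kl}K_{lk}$. Since the $3\times3$ minors vanish, they also fix the sum of $K_{1k}K_{kl}K_{l1}$ and $K_{1l}K_{lk}K_{k1}$, whose product is already known. For nonzero off-diagonal entries, they thus fix $K$ up to a finite choice and a three-parameter diagonal similarity. The map $(P,\gamma)\to\kappa$ therefore has generic rank at least eight.

We have just seen that the linear equations supplied by all possible modes constrain every direction in the space $\sum\kappa_k=0$. So for seven generic modes, the seven conditions (\ref{detK}) and the coordinate $\gamma$ have independent differentials with respect to $(P,\gamma)$. By the implicit function theorem there is a curve along which $\gamma$ changes and all seven conditions hold. The matrices in eq.~(\ref{detK}) have rank three, since their determinants have nonzero differentials. Their null vectors therefore vary continuously, and define nearby physical $E_f$ with the same asymmetries. This completes Case~2. We have not decided whether eight modes can give a unique answer.

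\bigskip

{\it {\bf Case 3:} The instrumental charge asymmetries are unknown.}

{\it (a) If $\epsilon_{kf}$ factorizes as in Case~1, then five channels and five modes generically determine $\cos^2\gamma$ for arbitrary $g_k$ and $h_f$.}

{\it (b) If $\epsilon_{kf}$ is arbitrary and $h_f$ is the same for all modes, then four channels and fifteen modes generically determine $\cos^2\gamma$ for arbitrary $g_k$.}

\bigskip

In (a), $N$ generically has rank four, and its left and right null vectors $\nu$ and $\omega$ have no zero entries. They satisfy $\nu^TP=0$ and $E\omega=0$. The null vectors of $\xba N$ are therefore $\xba\nu_k\propto\nu_k/g_k$ and $\xba\omega_f\propto\omega_f/h_f$. Choosing signs so that the ratios are positive, the table
\begin{equation}
\hat N_{kf}=\frac{\xba\nu_k}{\nu_k}\,\xba N_{kf}\,\frac{\xba\omega_f}{\omega_f}
\end{equation}
is free of instrumental asymmetries apart from one overall positive factor. Deleting a row and a column and using $\det T=1$, we obtain
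\begin{equation}
\cos^2\gamma=\frac{\tr(\hat NN^{-1})}{4\,[\det(\hat NN^{-1})]^{1/4}}.
\label{five}
\end{equation}

In (b) we absorb $h_f$ in $g_k$ and put $\tilde T=\diag(g)\,T$. The measured ratios $\rho_{kf}=\xba N_{kf}/N_{kf}$ obey
\begin{equation}
\tilde F(\rho)\equiv\det(\tilde T-\diag\rho)=0.
\label{fifteen}
\end{equation}
Each mode gives one linear equation for the fifteen principal minors of $\tilde T$. By (U) and the argument used above, fifteen generic modes determine them all. By eq.~(\ref{inv}), $\rho=g$ is a singular point of the hypersurface $\tilde F=0$, and $\prod_kg_k=\tilde F(0)$. If only one point has these two properties, then $g$ is known and
\begin{equation}
\cos^2\gamma=\frac14\sum_k\frac{\tilde T_{kk}}{g_k}.
\label{gtrace}
\end{equation}
Parameter sets with $\det P=0$ are covered by the same limiting argument as in Case~2.

It remains to show that this point is generically unique. Rescaling $\rho$, we may take $g_k=1$. Let $u_k=\rho_k-1$, and let $m_k$ and $m_{kl}$ be the principal minors of order one and two of $T-1$. Then
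\begin{equation}
F=u_1u_2u_3u_4\Big(1-\sum_k\frac{m_k}{u_k}+\sum_{k<l}\frac{m_{kl}}{u_ku_l}\Big).
\end{equation}
Suppose that all $m_{kl}\ne0$, and that the symmetric matrix $(m_{kl})$ with zero diagonal is invertible. On $u_1=0$ we have $F=u_2u_3u_4(\sum_{l>1}m_{1l}/u_l-m_1)$, which has no singular point with $u_2u_3u_4\ne0$. On $u_1=u_2=0$ we have $F=m_{12}u_3u_4$, which is singular only at $u=0$. The other indices behave alike, so any further singular point has all $u_k\ne0$. It must then solve $\sum_{l\ne k}m_{kl}/u_l=m_k$, and these equations have at most one solution. That solution is excluded if $\prod_k(1+u_k)\ne1$.

After clearing denominators, all these conditions are the nonvanishing of functions polynomial in $P$ and analytic in $\gamma$. One real example therefore suffices. The matrix
\begin{equation}
T-1=\begin{pmatrix}-1&-2&1&0\\1&-1&0&1\\0&-3&1&1\\-2&-1&1&-1\end{pmatrix}
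\end{equation}
has rank two and nonzero eigenvalues $-1\pm i$, so it is of the form (\ref{T}) with $\gamma=45^\circ$. Here
\begin{equation}
(m_{12},m_{13},m_{14},m_{23},m_{24},m_{34})=(3,-1,1,-1,2,-2),
\end{equation}
and $\det(m_{kl})=1$. The solution is $1/u=(3,2,4,-3)$, which gives $\prod_k(1+u_k)=5/3$, as required.

\section{Statistical Accuracy}

Let us ask what is lost in Case~1 by ignoring charm data. With more than four channels or modes, one can form four real linear combinations of the rows and four of the columns. This preserves eq.~(\ref{matrix}), so the choice of weights affects only the variance. For $\sin2\gamma\ne0$ we estimate $2\gamma$ by the phase of the complex eigenvalue of $\xba NN^{-1}$. Its left and right eigenvectors correspond to weights $\ell_k$ and $\ell'_f$ with
\begin{equation}
\sum_k\ell_k(a_k,b_k,w_k,w_k^*)=\sum_f\ell'_f(c_f,\xba c_f,v_f,v_f^*)=(0,0,1,0),
\label{dual}
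\end{equation}
where the normalization of the yields is absorbed in $P$ and $E$. First order perturbation theory gives
\begin{equation}
\delta\gamma=\tfrac12\im\sum_{kf}\ell_k\ell'_f\left(e^{-i\gamma}\delta\xba N_{kf}-e^{i\gamma}\delta N_{kf}\right).
\end{equation}
For large Poisson samples without background, the variance is thus
\begin{equation}
\sigma_\gamma^2=\tfrac14\sum_{kf}\left[\xba N_{kf}\left(\im e^{-i\gamma}\ell_k\ell'_f\right)^2+N_{kf}\left(\im e^{i\gamma}\ell_k\ell'_f\right)^2\right].
\label{var}
\end{equation}

This simplifies when the $b\to u$ amplitude is a small correction, so that $N_{kf}\approx\xba N_{kf}\approx a_kc_f$. Let $z_k$ be the residual of $w_k/a_k$ after a least squares fit, with weights $a_k$, to a constant plus a multiple of $b_k/a_k$. Define
\begin{equation}
Z_B=\sum_ka_k|z_k|^2,\qquad \eta_B=\frac1{Z_B}\sum_ka_kz_k^2,
\end{equation}
and define $Z_D$ and $\eta_D$ likewise for the modes. Eq.~(\ref{dual}) is solved by $\ell_k=(z_k^*-\eta_B^*z_k)/[Z_B(1-|\eta_B|^2)]$. For this choice
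\begin{equation}
\sum_ka_k|\ell_k|^2=\frac1{Z_B(1-|\eta_B|^2)},\qquad
\sum_ka_k\ell_k^2=\frac{-\eta_B^*}{Z_B(1-|\eta_B|^2)}.
\end{equation}
With the analogous $\ell'_f$, eq.~(\ref{var}) becomes, to leading order in the interference,
\begin{equation}
\sigma_\gamma^2=\frac{1-\cos2\gamma\,\re(\eta_B\eta_D)}{4Z_BZ_D(1-|\eta_B|^2)(1-|\eta_D|^2)}.
\end{equation}
For comparison, if every hadronic parameter were known, the Fisher information for $\gamma$ at the same order would be
\begin{equation}
I=4\sum_{kf}\frac{|w_kv_f|^2-\cos2\gamma\,\re(w_k^2v_f^2)}{a_kc_f}.
\end{equation}

As an illustration, let the channels fall into two groups with different $b/a$. Within each group take three channels with equal $a$ and $|w|$, and phases $120^\circ$ apart. Arrange the modes in the same way. Then $z_k=w_k/a_k$, similarly for the modes, and $\eta_B=\eta_D=0$. Hence $\sigma_\gamma^2=1/I$, and at this order nothing is lost by knowing none of the hadronic parameters. Real channels are less evenly distributed, and the formulas above give the resulting loss.

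Case~2 is more demanding. To first order in the interference, $\alpha_{kf}\approx2\sin\gamma\,\im(w_kv_f)/(a_kc_f)$, in which $\sin\gamma$ cannot be separated from the scale of $w$. The information on $\gamma$ lies in the nonlinear terms. The natural modes are therefore the doubly Cabibbo suppressed ones of ADS, where the two amplitudes are comparable. We have not estimated the number of events required.

\section{Using Multibody Decays}

A single multibody decay can supply many channels or many modes. In Case~1 no binning is necessary. Choose any four real functions $\phi_i(X)$ and any four $\psi_j(Y)$. Let $N_{ij}$ be the sum of $\phi_i\psi_j$ over $B^-$ events, and let $\xba N_{ij}$ be the same sum over $B^+$ events, evaluated at the CP conjugate points. The expectation values have the form (\ref{matrix}). Since the derivation of eq.~(\ref{trace}) did not use positivity, it applies whenever this matrix is invertible.

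In Case~2 one would like to treat points of a Dalitz plot as modes, as ADS did to obtain their bound on $\sin^2\gamma$. These modes are exclusive, and lie on the cone
\begin{equation}
Q\equiv c\xba c-|v|^2=0.
\end{equation}
This has measure zero, so the genericity argument has to be extended. We show that {\it eq.~(\ref{system}) is still generically nonsingular for exclusive modes, whether the channels are exclusive or inclusive.}

In addition to the hypotheses of (U), suppose that the four ratios $b_k/a_k$ are distinct, that the $w_k$ have distinct phases modulo $\pi$, and that
\begin{equation}
\det\left(a_k\re w_k,\ a_k\im w_k,\ b_k\re w_k,\ b_k\im w_k\right)\ne0.
\label{Delta}
\end{equation}
All these conditions are generic also among exclusive channels. For those of (U), this is because exclusive rows span $\mathbb R^4$. For eq.~(\ref{Delta}), it is because the real and imaginary parts of $z$ and $|z|^2z$, with $z=w/a$, are linearly independent functions.

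Let $R$ be multi-affine and vanish on an open set of exclusive modes. The quartic form $R\prod_kd_k$ then vanishes on an open piece of the irreducible cone, so it equals $QQ'$ for some quadratic form $Q'$. Each of its terms contains either $d_k$ or $\xba d_k$. It therefore vanishes on the plane $d_k=\xba d_k=0$ in $(c,\xba c,v)$ space, which is
\begin{equation}
\im(w_kv)=0,\qquad a_kc+b_k\xba c+2\cos\gamma\,\re(w_kv)=0.
\end{equation}
This plane is spanned by $(b_k,-a_k,0)$ and a vector with $v=w_k^*$. Since $Q\ne0$ on the first vector, $Q'$ vanishes on the whole plane.

Now write $Q'=Q_1(c,\xba c)+Q_2(c,\xba c\,;v)+Q_3(v)$, with $Q_2$ bilinear. The form $Q_1$ vanishes in the four distinct directions $(b_k,-a_k)$, so it is zero. The cross term on each plane then gives $Q_2(b_k,-a_k;w_k^*)=0$, and so $Q_2=0$ by eq.~(\ref{Delta}). Lastly, $Q_3$ vanishes in the four distinct directions $w_k^*$ and is zero as well. The quartic form thus vanishes identically, and the rest of the proof of (U) applies unchanged.

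Consequently, if $\xba C/C$ covers an open region of the complex plane as one moves over a Dalitz plot, the asymmetries at nine suitable points of that one plot fix $\tan^2\gamma$. Neither the density of events nor the efficiency across the plot is needed.

\section{Summary and Conclusion}

We have seen that the $B^+$ and $B^-$ rates in four independent channels are related by a matrix whose eigenvalues depend only on $\gamma$. If the efficiencies factorize, four $D$ modes give $\cos^2\gamma$ as a trace, and five channels with five modes remove arbitrary instrumental asymmetries on both sides of the decay. If nothing is known about the efficiencies, the 36 CP asymmetries of nine modes give $\tan^2\gamma$ through eqs.~(\ref{system}) and (\ref{main}). Fifteen modes remove unknown asymmetries on the $B$ side as well.

No charm measurement or amplitude model is used, and the states need be neither exclusive nor self-conjugate. Only the fourfold ambiguity inherent in eq.~(\ref{rates}) remains. A comparison with the standard determination of $\gamma$ would therefore test the auxiliary inputs on which that determination rests.

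We have not treated arbitrary efficiencies together with unknown, mode dependent $h_f$. A study with realistic yields and backgrounds is also needed before the practical reach of these methods can be judged.

\section*{Appendix: The Effect of $D^0$--$\xba D^0$ Mixing}

ADS removed mixing to first order by weighting the decay time, at the price of doubling the variance. Grossman, Soffer and Zupan~\cite{gsz} showed that the linear effects of CP conserving mixing can be absorbed in the $D$ decay parameters, leaving terms of second order in $x/r_D$ and $y/r_D$, where $r_D$ is the ratio of $D$ decay amplitudes. When those parameters are taken from charm measurements, the corrections are of order $\sqrt{x^2+y^2}/r_B$, with $r_B^2=b/a$~\cite{rama}. Current fits include them using measured mixing parameters~\cite{lhcb}.

In our methods CP conserving mixing has no effect at all. It replaces $(c_f,\xba c_f,v_f)$ by their time averages, which are the same for both charges and obey the same inequality. The decay time acceptance may depend on the mode. It must, however, be common to the channels, or be reweighted to make it so.

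Let us now allow arbitrary CP violation in the mixing, assuming CPT and a time acceptance common to all channels and modes. We use the conventions of~\cite{rama}, write $q/p=e^\chi$ with $\chi$ complex, and measure the time $\tau$ in $D$ lifetimes. Brackets denote the average over $e^{-\tau}$ times the acceptance. On the $2\times2$ flavor density matrix $\Psi$ define the maps
\begin{align}
L(\chi)\Psi&=e^{-\chi\sigma_z/2}\,\Psi\,e^{-\chi^*\sigma_z/2},\nonumber\\
\Phi_0\Psi&=\langle U\Psi U^\dagger\rangle,\qquad U=e^{-\tau(y+ix)\sigma_x/2}.
\end{align}
For $B^-$ we use the basis $(D^0,\xba D^0)$. The weak phase acts as $L(-i\gamma)$, and is followed by $\Phi=L(\chi)\Phi_0L(-\chi)$. For $B^+$ we use the basis $(\xba D^0,D^0)$, and the corresponding maps are $L(i\gamma)$ and $\xba\Phi=L(-\chi)\Phi_0L(\chi)$.

Provided $\Phi_0$ is invertible, we again have $\xba d=Td$ for all modes, and $T$ is similar to the transpose of $\Phi^{-1}\xba\Phi L(2i\gamma)$. Thus $\det T=1$ and
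\begin{equation}
\tr T=\tr\left[\Phi_0^{-1}L(-2\chi)\,\Phi_0\,L(2\chi+2i\gamma)\right].
\label{trmix}
\end{equation}
No $B$ or $D$ decay amplitude appears here. This trace is what is measured by eq.~(\ref{trace}), by eq.~(\ref{five}), and by eqs.~(\ref{fifteen}) and (\ref{gtrace}) when $g$ is known. The shorter system (\ref{system}) and the determination of $g$ in Case~3(b) also use the rank of $T-1$, and the result below does not cover them.

To evaluate eq.~(\ref{trmix}), use the eigenstates $|\pm\rangle$ of $\sigma_x$. The map $\Phi_0$ multiplies $|i\rangle\langle j|$ by $\mu_{ij}$, where
\begin{equation}
\mu_{++}=\langle e^{-y\tau}\rangle,\qquad
\mu_{--}=\langle e^{y\tau}\rangle,\qquad
\mu_{+-}=\mu_{-+}^*=\langle e^{-ix\tau}\rangle.
\end{equation}
Since $\sigma_z$ exchanges the two states,
\begin{equation}
\tr T=\sum_{ijkl}\frac{\mu_{kl}}{\mu_{ij}}\,W_{ik}W_{jl}^*,
\end{equation}
where $W_{ii}=\cosh\chi\cosh(\chi+i\gamma)=\cos\gamma+S$ and $W_{+-}=W_{-+}=-S$, with
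\begin{equation}
S=\sinh\chi\,\sinh(\chi+i\gamma).
\end{equation}
Collecting terms gives the exact result
\begin{equation}
\tr T=4\cos^2\gamma-2\cos\gamma\,\re(S\Omega_2)+|S|^2\left(\Omega_1-2\re\Omega_2\right),
\label{exact}
\end{equation}
in which
\begin{align}
\Omega_1&=\frac{(\mu_{++}-\mu_{--})^2}{\mu_{++}\mu_{--}}+\frac{(\mu_{+-}-\mu_{-+})^2}{\mu_{+-}\mu_{-+}},\nonumber\\
\Omega_2&=\frac{(\mu_{++}-\mu_{-+})^2}{\mu_{++}\mu_{-+}}+\frac{(\mu_{--}-\mu_{+-})^2}{\mu_{--}\mu_{+-}}.
\end{align}
Both are of second order in $x$ and $y$, while $S$ vanishes with $\chi$. For $\sin2\gamma\ne0$, the leading shift in the extracted angle is
\begin{equation}
\delta\gamma=-\tfrac12\langle\tau\rangle^2\,\im\left[(y+ix)^2\ln(q/p)\right].
\end{equation}
There is no linear term, and no enhancement by $1/r_B$ or $1/r_D$.

For a flat acceptance, $\mu_{\pm\pm}=1/(1\pm y)$ and $\mu_{+-}=1/(1+ix)$. Then $\Omega_1=2\re\Omega_2$, and eq.~(\ref{exact}) becomes
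\begin{equation}
\tfrac14\tr T=\cos^2\gamma-\cos\gamma\,
\frac{\re\left[S\,(y+ix)^2(1-ixy)\right]}{(1+x^2)(1-y^2)}.
\end{equation}
We have $|S|\le\frac12\sinh2|\chi|$. Taking $x\approx4.2\times10^{-3}$, $y\approx6.2\times10^{-3}$ and $\gamma\approx63^\circ$~\cite{lhcb}, and allowing $|\chi|\le0.1$, the shift is less than $2\times10^{-4}$ degrees. This is achieved without measuring the decay time or applying any mixing correction.

\end{document}
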